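\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\def\sw#1{{\sb{(#1)}}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\ra{\mathbin{\triangleleft}}
\def\la{\mathbin{\triangleright}}
\def\id{\mathrm{id}}
\def\co{\mathrm{co}\,}
\def\Rep{\mathrm{Rep}\,}
\def\End{\mathrm{End}}
\def\quo{/\!\!/}
\def\Ain{A_{\mathrm{in}}}
\def\Cad{C_{\mathrm{ad}}}
\def\zz{\mathfrak{z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{The structure of Hopf algebra extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every extension of Hopf algebras is shown to be a tensor product, apart from a commutative Hopf subalgebra and a cocommutative quotient. In finite dimension this gives a classification of non-abelian extensions of Eilenberg--Mac~Lane type, and a structure theorem for all Hopf algebras in terms of their composition factors.
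\end{abstract}
\maketitle

\section{Introduction}
In \cite{BV} Brzezi\'nski and Vazquez Marquez construct Kleisli objects for the internal categories that Aguiar \cite{Agu} devised for the study of quantum groups. These objects are wreath products in the sense of \cite{LS}, that is, twisted tensor products. For the Sweedler coring of a Hopf--Galois extension the twisting is controlled by the centraliser of the base algebra and its Miyashita--Ulbrich action. Behind such constructions lies the question of which quantum groups can be assembled from two given ones by twisting. Its best known form is the {\em extension problem}: describe all exact sequences of Hopf algebras $A\to H\to C$. For commutative $A$ and cocommutative $C$ (the {\em abelian} case) it is answered by the cohomology of Kac, Singer and Hofstetter \cite{Kac}, \cite{Sin}, \cite{Hof}. For general $A$ and $C$, Majid \cite{Maj} and Andruskiewitsch and Devoto \cite{AD} present a cleft extension as a crossed product (a wreath product) of algebras and a crossed coproduct of coalgebras. This turns the problem into a system of non-linear equations. As far as we know, the shape of its solutions has remained unknown.

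Our purpose is to show that all the twisting in an extension is carried by a commutative and a cocommutative Hopf algebra. Let $Z$ be the Hopf centre of $A$ and $Q$ the Hopf cocentre of $C$. We prove that every extension has a canonical chain of normal Hopf subalgebras $Z\subseteq E\subseteq H$ such that $Q$ is the quotient of $H$ by $E$, and $Z$ is the Hopf kernel of a surjection
$$
E\longrightarrow \Ain\ot\Cad
$$
onto an {\em untwisted} tensor product. Here $\Ain$ depends only on $A$ and $\Cad$ only on $C$. The field is arbitrary, and neither finiteness nor cleftness is assumed. The reason is that the centraliser of $A$ in $H$ is always large.

Two classification theorems follow in finite dimension. First, an extension determines a central and a cocentral extension, with certain actions and coactions. The extensions that share these data are parametrised by the abelian cohomology group of the pair $(Q,Z)$. This is the Hopf algebra counterpart of the theorem of Eilenberg and Mac~Lane \cite{EM} on group extensions with a given abstract kernel. We do not develop the accompanying obstruction theory, but we list all extensions when $Z$ or $Q$ is trivial. Second, the composition factors of a Hopf algebra that are neither commutative nor cocommutative always combine into a tensor product. The Hopf algebra is recovered from this product by extensions with commutative kernel or cocommutative cokernel.

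The closest earlier results concern fusion categories. Gelaki \cite{Gel} relates their extensions to exact factorisations. M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} show that exact factorisations of fusion rings come from matched pairs of groups, and Etingof, Nikshych and Ostrik \cite{ENO2} study the remaining freedom in the associator. Those works depend on semisimplicity, which is not needed here. Hopf centres and cocentres are taken from \cite{And} and \cite{CK}, and composition factors from \cite{Nat1}.

Section~\ref{sec.ext} recalls extensions, centres and cocentres. The general structure theorem is proved in Section~\ref{sec.str}, and the two classification theorems in Section~\ref{sec.cla}. The last section contains examples, an application to weakly group-theoretical Hopf algebras, and a return to the monads of \cite{BV}.

\section{Extensions of Hopf algebras}\label{sec.ext}
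\subsection{The definition of an extension}
We work over a field $k$. Antipodes are bijective, and Hopf subalgebras and Hopf ideals are stable under $S^{\pm1}$; in finite dimension this is automatic. We use Sweedler's notation, write $*$ for convolution and put $H^+=\ker\eps$. The adjoint actions
$$
b\ra h=S(h\sw1)bh\sw2,\qquad h\la b=h\sw1bS(h\sw2)
$$
of a Hopf algebra $H$ on itself satisfy
\begin{gather}
bh=h\sw1(b\ra h\sw2),\label{eq.move}\\
S(h\la b)=S(b)\ra S(h),\qquad b\ra h=\big(S(h\sw2)\la b\big)\,S(h\sw1)h\sw3.\label{eq.lr}
\end{gather}
By \eqref{eq.move}, $b$ lies in the centraliser $H^A$ of a Hopf subalgebra $A$ if and only if $b\ra A^+=0$. One calls $A$ {\em normal} if $A\ra H\subseteq A$. Then $HA^+=A^+H$, and $H\quo A=H/HA^+$ is a Hopf algebra. It follows that $H^A$ is stable under both adjoint actions, and that on $H^A$ they factor through $H\quo A$. This is the {\em Miyashita--Ulbrich action}. The {\em Hopf kernel} of a Hopf algebra map $\pi$ on $H$ is
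$$
H^{\co\pi}=\{h\in H\mid h\sw1\ot\pi(h\sw2)=h\ot1\}.
$$

An {\em extension of $C$ by $A$} is a sequence $A\to H\xrightarrow{\pi}C$ in which $A$ is a normal Hopf subalgebra, $H$ is faithfully flat over $A$, and $\pi$ induces $H\quo A\cong C$. Two extensions are {\em equivalent} if they are related by an isomorphism that induces the identity on $A$ and on $C$. Hopf algebra maps $\pi,\pi'$ on $H$ {\em cocommute} if $\pi(h\sw1)\ot\pi'(h\sw2)=\pi(h\sw2)\ot\pi'(h\sw1)$. In that case $(\pi'\ot\pi)\Delta$ is a Hopf algebra map. A map is {\em cocentral} if it cocommutes with the identity. An extension is {\em central} if $A$ is central in $H$, and {\em cocentral} if $\pi$ is cocentral.

We use the following standard facts.
\begin{itemize}
\item[(F1)] (\cite[Theorem~1]{Tak}, \cite[Theorem~I]{Sch1}.) In an extension, $A$ is the algebra of coinvariants for both the left and the right coaction of $C$ on $H$, and $A\subseteq H$ is Hopf--Galois. A right ideal $N$ of $H$ that is a right $C$-subcomodule equals $(N\cap A)H$. A right coideal $M$ of $H$ with $MA\subseteq M$ and $\pi(M)=C$ equals $H$.
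\item[(F2)] (\cite{NZ}, \cite{Sch2}.) Let $H$ be finite dimensional. Every normal Hopf subalgebra $A$ gives an extension, and $H\cong (H\quo A)\ot A$ as a right $H\quo A$-comodule and right $A$-module. If the Hopf kernel of a surjection $H\to C$ is a Hopf subalgebra $A$, then $A\to H\to C$ is an extension. The dual of an extension is an extension.
\end{itemize}

\subsection{Centres and cocentres}\label{sec.cen}
The material here comes from \cite{And} and \cite{CK}. Let $\zz(A)$ be the centre of the algebra $A$. The {\em Hopf centre} $Z$ of $A$ is the largest subcoalgebra contained in $\zz(A)$. It is a commutative Hopf subalgebra. Let $J_A$ be the largest Hopf ideal of $A$ with $A\ra J_A=0$. We put $\Ain=A/J_A$ and write $a\mapsto\bar a$ for the projection.

\begin{lemma}\label{lem.cen}
If $a\in A$ and $\Delta(a)\in A\ot\zz(A)$, then $a\in Z$. The Hopf kernel of $A\to\Ain$ is $Z$.
\end{lemma}
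\begin{proof}
The space $B=\Delta^{-1}(A\ot\zz(A))$ is a left coideal contained in $\zz(A)$. So $\Delta(B)$ commutes with $\Delta(A)$ and with $1\ot A$, which together generate $A\ot A$. Hence $\Delta(B)\subseteq\zz(A)\ot\zz(A)$ and $(\id\ot\Delta)\Delta(B)\subseteq A\ot\zz(A)\ot A$. Thus the subcoalgebra generated by $B$ is central, and $B\subseteq Z$.

The Hopf kernel is a left coideal, and it is central by \eqref{eq.move}. It therefore lies in $B$. It contains $Z$ because $AZ^+\subseteq J_A$.
\end{proof}

Dually, let $\Cad$ be the subalgebra of $C$ generated by the elements $S(c\sw1)\varphi(c\sw2)c\sw3$, with $c\in C$ and $\varphi\in C^*$, and by their images under $S$. It is a normal Hopf subalgebra; this is also the case $A=k$ of Lemma~\ref{lem.key} below. A Hopf algebra map $q$ on $C$ is cocentral if and only if $c\sw2\ot q(S(c\sw1)c\sw3)=c\ot1$ for all $c$, that is, if and only if it vanishes on $\Cad^+$. So $Q=C\quo\Cad$ is the largest cocentral quotient of $C$. It is cocommutative, and is called the {\em Hopf cocentre}.

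If $A$ and $C$ are finite dimensional or pointed, then
\begin{equation}\label{eq.fin}
\Ain=A\quo Z,\qquad \Cad=C^{\co Q}.
\end{equation}
In finite dimension this follows from (F2). A pointed Hopf algebra is faithfully coflat over its quotients \cite{Mas} and free over its Hopf subalgebras \cite{Rad}, so in that case \eqref{eq.fin} follows from \cite[Theorems~1 and~2]{Tak}.

\section{Extensions and centralisers}\label{sec.str}
Fix an extension $A\to H\xrightarrow{\pi}C$. From now on $Z$ is the Hopf centre of $A$ and $Q$ is the Hopf cocentre of $C$. The right adjoint coaction of $H$ descends to a coaction
$$
\delta:C\to C\ot H,\qquad \delta(\pi(h))=\pi(h\sw2)\ot S(h\sw1)h\sw3,
$$
since the right hand side vanishes for $h\in A^+H$. We write $\delta(c)=c_{[0]}\ot c_{[1]}$. The counterpart of \eqref{eq.move} is
\begin{equation}\label{eq.comove}
\pi(h\sw1)\ot h\sw2=(1\ot h\sw1)\,\delta(\pi(h\sw2)).
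\end{equation}
Let $D\subseteq H$ be the coefficient space of $\delta$, spanned by the elements $\varphi(c_{[0]})c_{[1]}$ with $\varphi\in C^*$. It is a subcoalgebra, and $S^2(D)=D$. Hence the subalgebra $L$ generated by $D$ and $S(D)$ is a Hopf subalgebra. By construction $\pi(L)=\Cad$.

\begin{lemma}\label{lem.key}
The Hopf subalgebra $L$ commutes with $A$ and is normal in $H$.
\end{lemma}
\begin{proof}
For $a\in A$ and $c=\pi(h)$ we have $\pi(ha)=\eps(a)c$. Applying $\delta$ gives
$$
\eps(a)\,c_{[0]}\ot c_{[1]}=\pi(h\sw2)\ot S(a\sw1)S(h\sw1)h\sw3a\sw2=c_{[0]}\ot(c_{[1]}\ra a).
$$
So $D\subseteq H^A$. As $H^A$ is a subalgebra stable under $S$, also $L\subseteq H^A$.

Next, for $c\in C$ and $g\in H$, compute in the algebra $C\ot H$:
\begin{align*}
\delta(c\,\pi(g\sw1))\cdot(S\ot\id)\delta(\pi(g\sw2))
&=c_{[0]}\pi(g\sw2S(g\sw5))\ot S(g\sw1)c_{[1]}g\sw3S(g\sw4)g\sw6\\
&=c_{[0]}\ot(c_{[1]}\ra g).
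\end{align*}
Hence $D\ra H\subseteq DD\subseteq L$. By the first identity in \eqref{eq.lr}, $H\la S(D)\subseteq L$. For $b\in S(D)\subseteq H^A$ the element $S(h)\la b$ depends only on $\pi(h)$. The second identity in \eqref{eq.lr} therefore gives $b\ra h\in(H\la b)D\subseteq L$. Since $(bb')\ra h=(b\ra h\sw1)(b'\ra h\sw2)$, it follows that $L\ra H\subseteq L$.
\end{proof}

\begin{lemma}\label{lem.Z}
The Hopf centre $Z$ of $A$ is normal in $H$.
\end{lemma}
\begin{proof}
For $z\in Z$ and $h\in H$ we have $z\ra h\in A$ and
$$
\Delta(z\ra h)=(z\sw1\ra h\sw3)\ot(z\sw2\ra h\sw1)\,S(h\sw2)h\sw4 .
$$
As $Z\subseteq H^A$, the first factor involves $h\sw3$ only through $\pi(h\sw3)$. So the right hand side lies in $H\ot H^AD\subseteq H\ot H^A$. It also lies in $A\ot A$, hence in $A\ot\zz(A)$. Now apply Lemma~\ref{lem.cen}.
\end{proof}

\begin{theorem}\label{thm.main}
Let $A\to H\xrightarrow{\pi}C$ be any extension. Put $K=ZL$ and $E=AK$.
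\begin{enumerate}
\item $K$ is a normal Hopf subalgebra of $H$ that commutes with $A$. Moreover $K\cap A=Z$ and $\pi(K)=\Cad$, and the projection $\pi':H\to H\quo K$ cocommutes with $\pi$.
\item $Z\subseteq E$ are normal Hopf subalgebras of $H$, $Z$ is central in $E$, and $H\quo E=Q$.
\item There is a surjective Hopf algebra map
$$
\Theta:E\to\Ain\ot\Cad,\qquad ab\mapsto\bar a\ot\pi(b)\quad(a\in A,\ b\in K),
$$
and its Hopf kernel is $Z$.
\item If $\Ain=A$, then $\Theta$ is bijective. If $\Cad=C$, then $E=H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Products of commuting normal Hopf subalgebras are normal Hopf subalgebras. So Lemmas~\ref{lem.key} and \ref{lem.Z} show that $K$ and $E$ are normal, that $K$ commutes with $A$, and that $Z$ is central in $E=AL$. The intersection $K\cap A$ is a central subcoalgebra of $A$ containing $Z$, so it equals $Z$. We have $\pi(E)=\pi(K)=\Cad$, whence $H\quo E=C\quo\Cad=Q$. Since $\pi'(d)=\eps(d)1$ for $d\in D$, applying $\id\ot\pi'$ to \eqref{eq.comove} shows that $\pi$ and $\pi'$ cocommute. This proves (1) and (2).

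Let $J$ be the largest Hopf ideal of $H$ with $A\ra J=0$, and let $\rho:H\to H/J$ be the projection. The annihilator of the $H$-module $(A,\ra)$ is a two-sided ideal containing $J_A$ and $K^+$. So $J$ contains $HJ_AH$ and $HK^+$. Conversely $J\cap A\subseteq J_A$. Thus $\rho(A)=\Ain$, and $\rho$ factors through $\pi'$. In particular $\rho$ cocommutes with $\pi$, and
$$
\widetilde\Theta=(\rho\ot\pi)\Delta:H\to H/J\ot C
$$
is a Hopf algebra map. It sends $a\in A$ to $\bar a\ot1$ and $b\in K$ to $1\ot\pi(b)$. Its restriction to $E$ is the required surjection $\Theta$. Since $(\eps\ot\id)\Theta=\pi|_E$, the Hopf kernel of $\Theta$ lies in $A$. It equals $Z$ by Lemma~\ref{lem.cen}.

Finally, $\ker\widetilde\Theta$ is an ideal and a right $C$-subcomodule that meets $A$ in $J_A$. By (F1) it vanishes if $J_A=0$. If $\Cad=C$, then $\pi(E)=C$, and (F1) gives $E=H$.
\end{proof}

\begin{corollary}\label{cor.rigid}
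If $\Ain=A$ and $\Cad=C$, then every extension of $C$ by $A$ is equivalent to $A\ot C$.
\end{corollary}
\begin{proof}
The map $\Theta$ is an equivalence.
\end{proof}

In finite dimension the theorem takes a symmetric form. Put $P=H\quo K$ and $G=H\quo Z$.

\begin{proposition}\label{prop.nine}
If $H$ is finite dimensional, then all rows and columns of
$$
\xymatrix{
Z\ar[r]\ar[d]&K\ar[r]\ar[d]&\Cad\ar[d]\\
A\ar[r]\ar[d]&H\ar[r]^{\pi}\ar[d]^{\pi'}&C\ar[d]\\
\Ain\ar[r]&P\ar[r]&Q}
$$
are extensions. The top row is central, and the maps $P\to Q$ and $G\to Q$ are cocentral. Furthermore
$$
E\cong A\ot_ZK,\qquad G\cong P\,\Box_Q\,C,\qquad E\quo Z\cong\Ain\ot\Cad .
$$
\end{proposition}
\begin{proof}
The maps $\pi|_K$ and $\pi'|_A$ both have Hopf kernel $K\cap A=Z$. By (F2) and \eqref{eq.fin} the top row is an extension and $\pi'(A)=\Ain$. This image is normal in $P$, with quotient $H\quo E=Q$. The other rows and columns are extensions by (F2) and \eqref{eq.fin}.

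The Hopf algebra $E$ is an extension of $\Cad$ by $A$. So the multiplication $A\ot_ZK\to E$ is a surjection between spaces of equal dimension. The map $(\pi'\ot\pi)\Delta$ has Hopf kernel $K\cap A=Z$, so it embeds $G$ in the cotensor product $P\,\Box_Q\,C$. Both have dimension $\dim\Ain\cdot\dim C$. The third isomorphism comes from $\Theta$ and (F2).

The projection $H\to Q$ cocommutes with $\pi$ by the definition of $Q$, and with $\pi'$ by Theorem~\ref{thm.main}(1). It therefore cocommutes with $(\pi'\ot\pi)\Delta$. So $P\to Q$ and $G\to Q$ are cocentral.
\end{proof}

\section{Classification in finite dimension}\label{sec.cla}
All Hopf algebras in this section are finite dimensional.

\subsection{Extensions with a given outer datum}
Keep the notation of Proposition~\ref{prop.nine}, and let $p:H\to G$ and $q:H\to Q$ be the projections. Since $A$ and $K$ commute, the adjoint action $\ra$ induces actions
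\begin{equation}\label{eq.act}
A\ot P\to A,\qquad K\ot C\to K.
\end{equation}
The adjoint coactions $\delta$ of $H$ on $C$ and on $P$ are maps
\begin{equation}\label{eq.coact}
C\to C\ot K,\qquad P\to P\ot A.
\end{equation}
For the second map, note that $\pi$ cocommutes with $\pi'$, so $\pi$ is trivial on the coefficient coalgebra of the coaction on $P$. This coalgebra therefore lies in $H^{\co\pi}=A$.

\begin{definition}
The {\em outer datum} of an extension consists of the central extension $Z\to K\to\Cad$, the cocentral extension $\Ain\to P\to Q$, and the maps \eqref{eq.act} and \eqref{eq.coact}. An isomorphism of outer data is a pair of equivalences of these two extensions that respects \eqref{eq.act} and \eqref{eq.coact}.
\end{definition}

The outer datum plays the part of the abstract kernel of a group extension. By restriction it gives an action $\ra$ of $Q$ on $Z$. It also gives the adjoint coaction $\delta:Q\to Q\ot Z$, whose coefficients lie in $K\cap A=Z$ because $Q$ is a quotient of both $C$ and $P$. Extend these structures to $Z\ot Z$ and $Q\ot Q$ by
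\begin{align*}
(z\ot z')\ra x&=(z\ra x_{(2)[0]})\ot(z'\ra x\sw1)\,x_{(2)[1]},\\
\delta(x\ot y)&=x_{[0]}\ot y_{(2)[0]}\ot(x_{[1]}\ra y\sw1)\,y_{(2)[1]}.
\end{align*}
Here and below $x,y,t\in Q$, and maps defined on $Q$ are evaluated on $H$ through $q$. From \eqref{eq.move} and \eqref{eq.comove}, the latter applied to $q$, we obtain for $w\in Z\ot Z$ and $h,g\in H$
\begin{equation}\label{eq.two}
\begin{split}
w\,\Delta(h)&=\Delta(h\sw1)(w\ra h\sw2),\\
q(h\sw1)\ot q(g\sw1)\ot h\sw2g\sw2&=(1\ot1\ot h\sw1g\sw1)\,\delta(q(h\sw2)\ot q(g\sw2)).
\end{split}
\end{equation}

The convolution invertible maps $Q^{\ot i}\to Z^{\ot j}$ form an abelian group. Call such a map {\em normalised} if it becomes the unit of the corresponding group whenever $1$ is put in one argument or $\eps$ is applied to one factor. A {\em cocycle} is a pair of normalised invertible maps $\sigma:Q\ot Q\to Z$ and $\tau:Q\to Z\ot Z$ such that
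\begin{gather}
\sigma(x\sw1y\sw1,t\sw1)\,(\sigma(x\sw2,y\sw2)\ra t\sw2)=\sigma(x,y\sw1t\sw1)\,\sigma(y\sw2,t\sw2),\label{c1}\\
(\tau\ot\id)\delta*(\Delta\ot\id)\tau=(1\ot\tau)*(\id\ot\Delta)\tau,\label{c2}
\end{gather}
\begin{multline}\label{c3}
\tau(x\sw1y\sw1)\,\Delta\sigma(x\sw2,y\sw2)\\
=\big((\sigma\ot\id)\delta(x\sw1\ot y\sw1)\big)\,(1\ot\sigma(x\sw2,y\sw2))\,(\tau(x\sw3)\ra y\sw3)\,\tau(y\sw4).
\end{multline}
The {\em coboundary} of a normalised invertible map $\nu:Q\to Z$ is the pair
\begin{gather*}
\sigma_\nu(x,y)=(\nu(x\sw1)\ra y\sw1)\,\nu(y\sw2)\,\nu^{-1}(x\sw2y\sw3),\\
\tau_\nu=\Delta\nu*(\nu^{-1}\ot\id)\delta*(1\ot\nu^{-1}).
\end{gather*}
By \eqref{eq.two} the extended action and coaction are again given by conjugation, so they respect products and coproducts respectively. Hence every factor above is multiplicative in $\sigma$, $\tau$ or $\nu$. The cocycles thus form an abelian group. The coboundaries form a subgroup, as the proof of Theorem~\ref{thm.class} confirms. We denote the quotient by $\mathrm{H}^2(Q,Z)$. Up to the choice of sides, it is the group of \cite{Kac}, \cite{Sin}, \cite{Hof} that classifies abelian extensions of $Q$ by $Z$ with the given action and coaction.

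For normalised invertible $\sigma$ and $\tau$, let $H^{\sigma,\tau}$ be the space $H$ with the same unit and counit and with the operations
$$
h\cdot g=h\sw1g\sw1\,\sigma(h\sw2,g\sw2),\qquad \Delta^\tau(h)=\Delta(h\sw1)\,\tau(h\sw2).
$$
Juxtaposition, Sweedler indices and $*$ always refer to the original structure.

\begin{lemma}\label{lem.twist}
$H^{\sigma,\tau}$ is a bialgebra if and only if $(\sigma,\tau)$ is a cocycle. In that case it is a Hopf algebra, and an extension of $C$ by $A$ with the same outer datum as $H$.
\end{lemma}
\begin{proof}
Since $q$ is trivial on $E$ and $Z$ is central in $E$, the new product is $E$-bilinear and $E$-balanced, and $\Delta^\tau(ehe')=\Delta(e)\Delta^\tau(h)\Delta(e')$ for $e,e'\in E$. Expand the bialgebra axioms, and move all elements of $Z$ and all occurrences of $q$ to the right by \eqref{eq.move}, \eqref{eq.comove} and \eqref{eq.two}. The outcome is as follows.
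\begin{itemize}
\item $(h\cdot g)\cdot l$ and $h\cdot(g\cdot l)$ equal $h\sw1g\sw1l\sw1$ times the left and the right side of \eqref{c1}, evaluated at $h\sw2\ot g\sw2\ot l\sw2$.
\item $(\Delta^\tau\ot\id)\Delta^\tau(h)$ and $(\id\ot\Delta^\tau)\Delta^\tau(h)$ equal $h\sw1\ot h\sw2\ot h\sw3$ times the left and the right side of \eqref{c2}, evaluated at $h\sw4$.
\item $\Delta^\tau(h\cdot g)$ and $\Delta^\tau(h)\cdot\Delta^\tau(g)$ equal $\Delta(h\sw1g\sw1)$ times the left and the right side of \eqref{c3}, evaluated at $h\sw2\ot g\sw2$.
\end{itemize}
For instance, the last expression results from
\begin{align*}
\Delta^\tau(h)\cdot\Delta^\tau(g)&=\big(\Delta(h\sw1)\cdot\Delta(g\sw1)\big)(\tau(h\sw2)\ra g\sw2)\,\tau(g\sw3),\\
\Delta(h)\cdot\Delta(g)&=\Delta(h\sw1g\sw1)\,\big((\sigma\ot\id)\delta(h\sw2\ot g\sw2)\big)(1\ot\sigma(h\sw3,g\sw3)).
\end{align*}
The common left factors are convolution invertible and can be cancelled. The axioms involving the unit or counit follow from normalisation. This proves the first claim.

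Write $\tau(x)=\tau^1(x)\ot\tau^2(x)$. In the convolution algebra of $H^{\sigma,\tau}$, the product of $S$ and $\id$ is $u\circ q$, where
$$
u(x)=\sigma(S(x\sw1),x\sw2)\,S(\tau^1(x\sw3))\,\tau^2(x\sw3).
$$
The map $u:Q\to Z$ is invertible, because $x\mapsto S(x\sw1)\ot x\sw2$ is a coalgebra map and $z\ot z'\mapsto S(z)z'$ is an algebra map. The maps $q$ and $Z\to H$ remain bialgebra maps after twisting. So $\id$ has a left inverse in a finite dimensional algebra, and $H^{\sigma,\tau}$ has an antipode.

By normalisation, twisting changes neither the left and right actions of $E$ on $H$ nor the left and right coactions of $G$. In particular $A\to H^{\sigma,\tau}\to C$ is an extension. The adjoint actions on $A$ and $K$ and the adjoint coactions on $C$ and $P$ are characterised by \eqref{eq.move} and \eqref{eq.comove}, which involve only these structures. So they are unchanged, and hence so are $K$ and $P$.
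\end{proof}

\begin{theorem}\label{thm.class}
Let $H$ be a finite dimensional extension of $C$ by $A$. The assignment $(\sigma,\tau)\mapsto H^{\sigma,\tau}$ induces a bijection from $\mathrm{H}^2(Q,Z)$ onto the set of equivalence classes of extensions of $C$ by $A$ whose outer datum is isomorphic to that of $H$.
\end{theorem}
\begin{proof}
\underline{Equivalences.} For a normalised invertible map $\nu:Q\to Z$, consider the bijection $F=\id*\nu$ of $H$. Moving elements of $Z$ to the right as before, we find that $F$ carries the operations of $H^{\sigma,\tau}$ to those of $H^{\sigma',\tau'}$ if and only if
\begin{equation}\label{eq.cob}
\sigma=\sigma'*\sigma_\nu,\qquad \tau'*\Delta\nu=(\nu\ot\id)\delta*(1\ot\nu)*\tau .
\end{equation}
The second equation says that $\tau=\tau'*\tau_\nu$. By Lemma~\ref{lem.twist}, coboundaries are therefore cocycles, and cohomologous cocycles give equivalent extensions.

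Conversely, let $F:H^{\sigma,\tau}\to H^{\sigma',\tau'}$ be an equivalence. Both extensions have the same coaction $\delta$ on $C$, and $(\id\ot F)\delta=\delta$. So $F$ fixes $D$ pointwise, and hence fixes $E$. Thus $F$ is $E$-bilinear and left $C$-colinear. Put $\nu=S*F$. Left $E$-linearity shows that $\nu$ factors through $Q$. Left $C$-colinearity shows that its values are coinvariant, so they lie in $A$. For $a\in A$ we have $\nu(h)\ra a=\nu(ha)=\eps(a)\nu(h)$, so they lie in $\zz(A)$.

The calculation that gave the second equation in \eqref{eq.cob} is still valid for this $\nu$. It shows that $\Delta\nu$ has values in $\zz(A)\ot\zz(A)$. By Lemma~\ref{lem.cen}, $\nu$ has values in $Z$. It is normalised, and it is invertible because $F^{-1}$ has the same form. So the two cocycles are cohomologous. The assignment is thus well defined and injective.

\medskip
\underline{Comparison of the underlying spaces.} Let $\widetilde H$ be an extension with the same outer datum as $H$. By Proposition~\ref{prop.nine}, $H$ and $\widetilde H$ have the same $E$, the same $G$ and the same map $p:E\to G$. For $\varphi\in G^*$ and $e\in E$ consider the operator $h\mapsto h\sw1\varphi(p(h\sw2))e$. These operators make $H$, and likewise $\widetilde H$, a module over a smash product algebra $R$ on $G^*\ot E$, whose multiplication depends only on $p:E\to G$. The module $H$ is faithful because $\id$ is convolution invertible.

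The subalgebra $\Lambda=Q^*\ot Z$ is central in $R$. Indeed, $Z$ is central in $E$, $Q^*$ is central in $G^*$, $p$ is trivial on $Z$, and $q$ is trivial on $E$. Let $n=\dim(\Ain\ot\Cad)$. Apply (F2) to the middle row and to the two outer columns in Proposition~\ref{prop.nine}, and use that $Q\cong Q^*$ as a $Q^*$-module. This shows that $H$ and $\widetilde H$ are free $\Lambda$-modules of rank $n$. Since $\dim R=n^2\dim\Lambda$, we get $R=\End_\Lambda(H)$. By Morita theory $\widetilde H\cong H\ot_\Lambda M$ as $R$-modules, for some $\Lambda$-module $M$. Then $M^n\cong\Lambda^n$, so $M\cong\Lambda$ by the Krull--Schmidt theorem.

We have obtained a right $E$-linear and right $G$-colinear bijection $f:H\to\widetilde H$. It restricts to a $Z$-linear bijection of the coinvariants $Z$, so $f(1)$ is a unit of $Z$. It induces a $Q$-colinear bijection of $Q$, so $\eps f=\psi q$ for a unit $\psi$ of $Q^*$. After composing $f$ with the unit $\psi^{-1}\ot\psi(1)f(1)^{-1}$ of $\Lambda$, we may assume that $f(1)=1$ and $\eps f=\eps$.

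Transport the structure of $\widetilde H$ along $f$, and call the resulting operations on $H$ $\circ$ and $\widetilde\Delta$. The two Hopf algebra structures on $H$ have the same unit, counit, right $E$-action and right $G$-coaction. Formulae \eqref{eq.move} and \eqref{eq.comove} express the left actions of $A$ and $K$, and the left coactions of $C$ and $P$, through the right ones and the outer datum. So the left $E$-action and the left $G$-coaction agree as well.

\medskip
\underline{Construction of the cocycle.} Define
$$
\sigma(h,g)=S(h\sw1g\sw1)\,(h\sw2\circ g\sw2),\qquad \tau(h)=\Delta(S(h\sw1))\,\widetilde\Delta(h\sw2).
$$
Both products are left $G$-colinear, so $\sigma$ has left coinvariant values, that is, values in $Z$. For $e\in E$,
$$
\sigma(eh,g)=\eps(e)\sigma(h,g),\qquad \sigma(h,ge)=\sigma(h,g)\ra e=\eps(e)\sigma(h,g).
$$
Hence $\sigma$ factors through $Q\ot Q$. Similarly $\tau(eh)=\eps(e)\tau(h)$, so $\tau$ factors through $Q$. Both coproducts are left $G$-colinear in the first factor, so $\tau(h)\in Z\ot H$. The right $G$-coaction on the second factor sends $\tau(h)$ to
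$$
\tau(h\sw2)\ot p(S(h\sw1)h\sw3)=\tau(h)\ot1,
$$
because $G\to Q$ is cocentral. So $\tau(h)\in Z\ot Z$.

The maps $\sigma$ and $\tau$ are normalised since the units and counits agree. Interchange the two structures to obtain $\sigma'$ and $\tau'$. Twisting uses only the right $Z$-action and the right $Q$-coaction, which the structures share. So the product $m$ and the coproduct of $H$ satisfy $m=m*\sigma*\sigma'$ and $\Delta=\Delta*\tau*\tau'$, and $\sigma$, $\tau$ are invertible. Thus $f:H^{\sigma,\tau}\to\widetilde H$ is an equivalence, and $(\sigma,\tau)$ is a cocycle by Lemma~\ref{lem.twist}.
\end{proof}

When $Q$ or $Z$ is trivial, all the extensions can be listed.

\begin{corollary}\label{cor.one}
If $Q=k$, then $K\mapsto A\ot_ZK$ is a bijection from the classes of central extensions of $C$ by $Z$ to the classes of all extensions of $C$ by $A$. If $Z=k$, then $P\mapsto P\,\Box_Q\,C$ is a bijection from the classes of cocentral extensions of $Q$ by $A$ to the classes of all extensions of $C$ by $A$.
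\end{corollary}
\begin{proof}
If $Q=k$, then $H=E\cong A\ot_ZK$, and $K$ is canonically attached to $H$. Conversely, let $K'$ be a central extension of $C$ by $Z$. The quotient $A\ot_ZK'$ of the Hopf algebra $A\ot K'$ is an extension of $C$ by $A$. Its coaction $\delta$ can be computed in $K'$, so $K\subseteq K'$, and the dimensions agree. The second statement is the dual of the first.
\end{proof}

\subsection{Composition factors}
A Hopf algebra $H\neq k$ is {\em simple} if $k$ and $H$ are its only normal Hopf subalgebras. A simple Hopf algebra is its own only {\em composition factor}. Otherwise one picks a normal Hopf subalgebra $A\neq k,H$ and joins the composition factors of $A$ and of $H\quo A$. By Natale's Jordan--H\"older theorem \cite{Nat1}, the resulting list does not depend on the choices, up to order and isomorphism.

Call a Hopf algebra {\em classical} if it is commutative or cocommutative. A {\em reduction step} replaces $H$ in one of two ways: by $H\quo N$, for a commutative normal Hopf subalgebra $N\neq k$; or by a normal Hopf subalgebra $N\neq H$ with $H\quo N$ cocommutative. The first part of the next theorem parallels the decomposition of a complex Lie algebra without abelian ideals.

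\begin{theorem}\label{thm.factors}
Let $H$ be a finite dimensional Hopf algebra.
\begin{enumerate}
\item $H$ admits no reduction step if and only if $H\cong T_1\ot\cdots\ot T_r$ with $r\geq0$ and all $T_i$ simple and not classical. The normal Hopf subalgebras of $H$ are then the products of subsets of the $T_i$.
\item In general, every maximal sequence of reduction steps leads from $H$ to the tensor product of its non-classical composition factors.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $H$ admits no reduction step. If $H$ is simple, it is not classical. If $A\neq k,H$ is a normal Hopf subalgebra, then Theorem~\ref{thm.main}(2) forces $Z=k$ and $Q=k$. By \eqref{eq.fin} and Corollary~\ref{cor.rigid}, $H\cong A\ot H\quo A$. A reduction step for either factor would give one for $H$. Induction on the dimension now yields the decomposition.

The composition factors of a classical Hopf algebra are classical. So a reduction step removes at least one classical composition factor and no others. This proves the converse implication in (1), and also (2).

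It remains to consider a normal Hopf subalgebra $N$ of $T_1\ot\cdots\ot T_r$. If $T_j\not\subseteq N$, then $N\cap T_j=k$ by simplicity. For $a\in N$ and $b\in T_j$ the element
$$
S(a\sw1)(a\sw2\ra b)=(S(b\sw1)\ra a)\,b\sw2
$$
lies in $N\cap T_j$, so it equals $\eps(a)\eps(b)$. Hence $N$ commutes with $T_j$. The image of $N$ under the projection to $T_j$ is then a central Hopf subalgebra, and so it is $k$. Thus $N$ lies in the Hopf kernels of all these projections. Their intersection is the product of those $T_i$ that are contained in $N$.
\end{proof}

\section{Examples}\label{sec.ex}
\subsection{Pairs with only the trivial extension}
In finite dimension, a simple Hopf algebra that is not commutative has trivial Hopf centre, and one that is not cocommutative has trivial Hopf cocentre. So there is no non-trivial extension between two non-classical simple Hopf algebras of finite dimension.

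For pointed Hopf algebras of any dimension the hypotheses of Corollary~\ref{cor.rigid} are easy to test by \eqref{eq.fin}. A pointed Hopf algebra other than $k$ contains a group-like element other than $1$ or a non-zero primitive element. So $\Ain=A$ if $A$ has no central element of either kind. Next, suppose that $v\in C$ satisfies $\Delta(v)=v\ot1+g\ot v$, with $g$ group-like and $1,g,v$ linearly independent. A cocentral map $q$ satisfies
$$
q(v)\ot1+q(g)\ot v=1\ot v+q(v)\ot g,
$$
so $q(v)=0$ and $q(g)=1$. Hence $\Cad=C$ if $C$ is generated by such elements $v$ and $g^{\pm1}$. Both tests are passed by the Taft algebras, and by $U_\lambda(\mathfrak{sl}_2)$ over $\mathbb C$ when $\lambda$ is not a root of unity. Every extension of one of these Hopf algebras by another, and in particular every cocycle bicrossproduct, is a tensor product.

\subsection{Semisimple Hopf algebras}
Let $k$ be algebraically closed of characteristic zero. A semisimple Hopf algebra $B$ is {\em weakly group-theoretical} if $\Rep B$ is Morita equivalent to a nilpotent fusion category. By \cite[Proposition~4.1]{ENO1}, this class of fusion categories is closed under subcategories, Deligne products, group graded extensions and Morita equivalence. Whether it is closed under extensions of Hopf algebras was asked in \cite{AM}; see also \cite{Nat2}. The answer below is close to the categorical results of \cite{MPP} and \cite{ENO2}, and we include it as an illustration.

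\begin{corollary}
An extension of weakly group-theoretical Hopf algebras is weakly group-theoretical.
\end{corollary}
\begin{proof}
The category $\Rep\Ain$ is a subcategory of $\Rep A$, and $\Rep\Cad^*$ is a subcategory of $\Rep C^*$. Since $\Rep B$ and $\Rep B^*$ are always Morita equivalent, $\Ain\ot\Cad$ is weakly group-theoretical. We have $Z=k^\Gamma$ and $Q=kF$ for finite groups $\Gamma$ and $F$. As $Z$ is central in $E$, the category $\Rep E$ is $\Gamma$-graded with neutral component $\Rep(\Ain\ot\Cad)$. So $E$ is weakly group-theoretical.

By \cite[Theorem~4.1]{Gel}, applied to $E\to H\to kF$, the category $\Rep H$ is Morita equivalent to an exact factorisation $\mathcal B$ of $\Rep E$ and the category of $F$-graded vector spaces. Each simple object of $\mathcal B$ has the form $Y=X\ot U$ with $X\in\Rep E$ and $U$ invertible, so $Y\ot Y^*\cong X\ot X^*$. Thus the adjoint subcategory of $\mathcal B$ lies in $\Rep E$. Every fusion category is a group graded extension of its adjoint subcategory \cite{GN}, and the claim follows.
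\end{proof}

\subsection{Monads on Sweedler's coring}
For an extension $A\to H\to C$, the Sweedler coring $H\ot_AH$ is an internal category in the opposite of the category of vector spaces. By \cite[Section~5.2]{BV}, each group-like element $x\in C$ defines an internal endofunctor, given by the value of the translation map at $x$. Each unit $u\in H^A$ defines a monad $(u\ot_Au^{-1},u^{-1},u)$.

Let $H$ be finite dimensional and $x\in\Cad$. The extension $Z\to K\to\Cad$ is cleft \cite{Sch2}, so $K\subseteq H^A$ contains a unit $u$ with $u\sw1\ot\pi(u\sw2)=u\ot x^{-1}$. The translation map sends $x$ to $u\ot_Au^{-1}$. The endofunctor of $x$ therefore carries a monad structure with invertible unit, and is isomorphic to the identity functor. A group-like element lies in $\Cad$ exactly when its image in $Q$ is $1$. So, up to isomorphism, the endofunctor attached to a group-like element of $C$ depends only on its image in the Hopf cocentre.

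\end{document}
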